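\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{df}[tm]{Definition}
\newtheorem{pro}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{lm}[tm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Def}{\operatorname{Def}}
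\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[Localization for an $S^1$-Equivariant Pair]{Localization of Open Gromov-Witten Invariants for an $S^1$-Equivariant Pair and Multiple Covers of the Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a spin Lagrangian submanifold of a symplectic manifold $X$, and let a circle act on $(X,L)$, preserving a tame almost complex structure and fixing no point of $L$. C.-C.~M.~Liu defined a rational count of bordered holomorphic curves of any genus in such a pair, and conjectured that it is computed by localization. We prove this conjecture. The action need not be Hamiltonian, and nothing is assumed about the fixed loci. The formula extends to tori and to moduli spaces of any virtual dimension. We deduce that the count is invariant under equivariant deformations, and we prove the conjectured Katz-Liu formula for multiple covers of the disc for all genera, winding numbers and framings.
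\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Moduli spaces of holomorphic curves with Lagrangian boundary conditions have boundary of real codimension one, so a count of their points depends on how the equation is perturbed. Nevertheless, string dualities predict definite numbers \cite{OV,AV}. Katz and Liu \cite{KL} and Graber and Zaslow \cite{GZ} recovered these numbers by applying the virtual localization formula of \cite{GP} as though the boundary were absent. Liu \cite{L} then constructed Kuranishi structures on the moduli spaces, and defined a count by requiring the perturbation to be $S^1$-equivariant along the boundary. She conjectured that this count is the one given by localization, and stated the resulting formula for multiple covers of the disc as an explicit conjecture \cite[Section 7.4]{L}.

The enumerative theory of toric Calabi-Yau threefolds has since been developed by taking relative invariants, or the sum over fixed loci, as the definition \cite{LS,LLLZ,FL}. On the symplectic side, localization formulas for closed curves were given by Chen and Li \cite{CL} and, for Hamiltonian actions, by Hirschi \cite{Hi}; equivariant local charts were constructed by Fukaya \cite{Fu}. For bordered curves, Netser Zernik \cite{Ze} proved a fixed point formula for discs in $(\C\bP^{2m},\R\bP^{2m})$, where the moduli spaces are unobstructed. Hirschi and Hugtenburg \cite{HH} constructed global Kuranishi charts in every genus. Ekholm, Longhi and Shende \cite{ELS} related a different count, valued in skein modules, to the topological vertex. To our knowledge, Liu's conjectures have remained open.

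\subsection{Main results}

Let $(X,\omega)$ be a symplectic manifold of dimension $2N$, let $J$ be $\omega$-tame, and let $L$ be a Lagrangian submanifold with a spin structure. Let
\[
\cM=\bar M_{(g,h),(n,\vec 0)}(X,L\mid\beta,\vec\gamma,\mu)
\]
be the moduli space of stable maps of genus $g$ with $h$ ordered boundary circles and $n$ interior marked points, of class $\beta$, boundary classes $\vec\gamma$ and Maslov index $\mu$. Its virtual dimension is
$\vd=\mu+(N-3)(2-2g-h)+2n$.
We assume throughout that $\cM$ is compact, as it is when $X$ and $L$ are compact \cite[Theorem 1.1]{L}. The spin structure serves only to orient the determinant line, and any other hypothesis which does so may replace it (see \cite[Section 6.6]{L} and \cite{Ge}).

A smooth action of a compact torus $T$ on $X$ is \emph{admissible} if it preserves $J$ and $L$ and has no fixed point on $L$. We construct a virtual class $[F]^{\vir}$ on the fixed locus $F=\cM^T$ from the fixed part of the deformation theory. The moving part is the virtual normal bundle $\cN^{\vir}$. For an admissible circle action $\varrho$ with $n=0$ and $\vd=0$, let $\chi_{(g,h)}(X,L,\varrho\mid\beta,\vec\gamma,\mu)$ be Liu's number. Its definition is recalled in Section~\ref{euler}.

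\begin{tm}\label{main}
For every admissible circle action $\varrho$, if $n=0$ and $\vd=0$, then
\[
\chi_{(g,h)}(X,L,\varrho\mid\beta,\vec\gamma,\mu)=\int_{[F]^{\vir}}\frac{1}{e_{S^1}(\cN^{\vir})}.
\]
\end{tm}

We show that both sides equal $\int_\cM 1$ for the following integral. Let $R=H^*(BT;\Q)$, a ring of polynomials on the Lie algebra $\ft$.

\begin{tm}\label{torus}
For an admissible action of a torus $T$, and any $n$ and $\vd$, the virtual fundamental class defines an $R$-linear map
$\int_\cM:H_T^*(\cM)\to\operatorname{Frac}R$ of degree $-\vd$ with the following properties.
\begin{enumerate}
\item For every $\alpha\in H^*_T(\cM)$,
\[
\int_\cM\alpha=\int_{[F]^{\vir}}\frac{\alpha|_F}{e_T(\cN^{\vir})}.
\]
\item If a subtorus $T'$ acts admissibly, then $\int_\cM\alpha$ is regular at the generic point of $\ft'$, and its restriction is the $T'$-equivariant integral of $\alpha$.
\item The integral is constant in any smooth one-parameter family of triples $(X,L,J)$ with admissible actions whose moduli space is proper over the parameter.
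\end{enumerate}
\end{tm}

\begin{cor}\label{invariance}
Liu's number is invariant under the deformations in Theorem~\ref{torus}(3). As $\varrho$ ranges over the admissible circles in a torus $T$ acting on $(X,L,J)$, it is given by a single rational function of degree zero on $\ft$. It is independent of $\varrho$ if every $T$-orbit in $L$ has dimension at least two.
\end{cor}

For Aganagic-Vafa branes with compact moduli spaces, Theorem~\ref{main} identifies Liu's number with the usual graph sum (Proposition~\ref{toric}). The basic case is the total space $X$ of $\cO_{\bP^1}(-1)^{\oplus2}$, with base coordinate $z_1$ and fiber coordinates $z_2,z_3$, and
\begin{equation}\label{brane}
L=\{(e^{i\theta},\bar c,e^{-i\theta}c)\mid \theta\in\R/2\pi\Z,\ c\in\C\}.
\end{equation}
We give $L$ the orientation and spin structure of the coordinate frame of $(\theta,\operatorname{Re}c,\operatorname{Im}c)$. Let $\varrho_a$ act with weights $(1,a-1,-a)$. Let $C(g;h|d;n_1,\dots,n_h|a)$ be Liu's number for covers of the disc $\{|z_1|\le1,\ z_2=z_3=0\}$ with winding numbers $n_i>0$ and degree $d=\sum n_i$. Let $\E$ be the Hodge bundle on $\bar M_{g,h}$, and put $\Lambda(w)=\sum_j(-1)^jc_j(\E)w^{g-j}$.

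\begin{tm}\label{disc}
For all $g\geq0$, $h\geq1$ and $a\in\Z$,
\begin{multline*}
(-1)^{d-h}C(g;h|d;n_1,\dots,n_h|a)=C(g;h|d;n_1,\dots,n_h|1-a)\\
=(a(1-a))^{h-1}\prod_{i=1}^h\binom{n_ia-1}{n_i-1}
\int_{\bar M_{g,h}}\frac{\Lambda(1)\Lambda(a-1)\Lambda(-a)}{\prod_{i=1}^h(1-n_i\psi_i)}.
\end{multline*}
For $g=0$ the integral is $d^{h-3}$, and this is its meaning when $h=1,2$.
\end{tm}

For $a>0$ this is the conjecture of \cite[Section 7.4]{L}. The overall sign convention, which is left open there, is fixed in Section~\ref{orientation}.

The proof uses the virtual class only on the interior of $\cM$. The boundary contains no fixed point, so every equivariant class has a nonzero multiple which lifts to a class with compact support in the interior. The main work is to construct charts flexible enough to contain Liu's perturbations, and also equivariant charts around the whole of $F$. From \cite{AMS1,AMS2,HS,HH} we take the idea of adding parameters which rigidify the domain and cancelling them in the obstruction bundle, and the method of comparing two charts through their sum. Those charts come from a positive line bundle on $X$, to which a non-Hamiltonian action need not lift. We use instead Pardon's theorem on vector bundles \cite{P2} and a patching lemma for versal families (Lemma~\ref{patch}). On a single equivariant chart the localization argument is that of \cite{AB,GP,Hi}.

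All cohomology is \v Cech cohomology with rational coefficients. The cohomology of an orbispace is that of its coarse space, and $H^{BM}_*$ is the dual of $H_c^*$. For slices and equivariant embeddings we refer to \cite{Br}.

\section{Moduli Space of Stable Maps}

In this section we fix notation and state the known results that we use. We allow the target to vary in a smooth fiber bundle $\cX\to P$ of triples $(X,L,J)$, with fiberwise spin structure on $L$, over an oriented manifold $P$. We then consider maps into the fibers and add a subscript $P$.

\subsection{Families of domains}\label{domains}

Let $\fM$ be the stack of prestable bordered Riemann surfaces of type $(g,h)$ with $n$ interior marked points and \emph{no boundary nodes}. Put $\fM_P=\fM\times P$. The versal deformations of \cite[Sections 3.3 and 6.3]{L} make $\fM$ a differentiable stack with separated diagonal. Its tangent complex at $\Si$ is $\Def\Si-\aut\,\Si$. A smooth family $\cC\to B$ is \emph{versal} if $B\to\fM_P$ is a submersion. If a compact Lie group $H$ acts on $\Si$, there is an $H$-equivariant versal family over a ball in $\Def\Si$. It is obtained from an invariant space of Beltrami differentials and coordinates at the nodes in which $H$ is linear.

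Let $B$ be versal and let $Y\to\fM_P$ be a continuous family. A point of $Y\times_{\fM_P}B$ consists of $y$ and $b$ over the same point of $P$ and an isomorphism $\Si_y\cong\cC_b$. The projection to $Y$ is locally pulled back from a submersion of manifolds. Its vertical tangent bundle is pulled back from the bundle $Q=T_{B/\fM_P}$, and there is an exact sequence
\begin{equation}\label{Q}
0\to\aut\,\cC_b\to Q_b\to T_bB\to\Def\cC_b\oplus TP\to0.
\end{equation}
The same holds for a versal orbifold $\cB$ if $\cB\to\fM_P$ is representable, that is, if the isotropy groups of $\cB$ act faithfully on the curves.

\subsection{The ambient space}\label{ambient}

Let $\cW$ be the space of pairs $x=(\Si,u)$ with the given topological data, boundary nodes being allowed, such that $u:(\Si,\pa\Si)\to(X,L)$ is continuous, is smooth away from the nodes, and is an immersion at some point of each unstable component. Convergence is taken in local families of domains. It is uniform everywhere and $C^\infty$ away from the nodes. The space $\cW$ contains $\cM$.

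As usual, $\cW$ is a separated orbispace, locally of the form $[\hat U/\Aut x]$ with $\hat U$ separable and metrizable; compare \cite{Si} and \cite[Sections 5.3 and 6.4]{L}. The local charts come from adding marked points at which $u$ is an immersion and constraining them to transverse submanifolds. Separatedness is the uniqueness of stable limits. Two limits of one sequence are dominated by a nodal surface on which their maps agree. If some components of one limit were contracted in the other, then the map would be constant on them and one of them would be unstable.

Let $\pa\cW$ be the closed subset where $\Si$ has a boundary node. For $Z\subset\cW$ put $\pa Z=Z\cap\pa\cW$ and $Z^\circ=Z\setminus\pa\cW$.

An admissible torus acts by $t\cdot(\Si,u)=(\Si,t\circ u)$. Call $x$ \emph{fixed} if its isomorphism class is fixed. \emph{No point of $\pa\cW$ is fixed}, since the images of its boundary nodes would form a nonempty finite invariant subset of $L$. If $x$ is fixed, then
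\[
H_x=\{(\phi,t)\in\Aut\Si\times T\mid u\circ\phi=t\circ u\}
\]
is an extension of $T$ by $\Aut x$, and $[\cW/T]$ has the form $[\hat U/H_x]$ near $x$. Indeed, pull back the finite cover $\hat U\to[\hat U/\Aut x]$ by the action map. Near $T\times\{x\}$ the resulting cover is determined by its restriction to $T\times\{x\}$, which is $H_x\to T$.

\subsection{Orientation}\label{orientation}

Let $D_u$ be the linearized Cauchy-Riemann operator with the domain fixed. The virtual tangent space is
\[
T^{\vir}=\Ind D_u+\Def\Si-\aut\,\Si .
\]
Pinch off a disc along each boundary circle and trivialize $TL$ there by the spin structure. This writes $\Ind D_u$ as a virtual complex vector space plus one copy of $\R^N$ for each circle \cite[Section 6.6]{L}. In the same way $\aut\,\Si-\Def\Si$ becomes a virtual complex vector space plus one copy of $\R$ for each circle, the positive rotation of the disc. We cancel each $\R$ against the first coordinate of the corresponding $\R^N$, and order the remaining spaces $\R^{N-1}$ as the circles are ordered. This orients $T^{\vir}$ over $\cW^\circ$.

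\subsection{Gluing}

Let $\cC\to B$ be a smooth family given by $B\to\fM_P$. An \emph{inhomogeneous term} is a smooth section of $\Lambda^{0,1}_{\cC/B}\otimes T_{\cX/P}$ over $\cC\times_P\cX$ which vanishes near the nodes. Let $V\to B$ be a vector bundle, and let $A(v)$ be an inhomogeneous term depending smoothly and fiberwise linearly on $v\in V$. Consider the triples $(b,u,v)$, with $u:(\cC_b,\pa\cC_b)\to(X,L)$ and $v\in V_b$, such that
\begin{equation}\label{CR}
\dbar_Ju(z)+A(v)(z,u(z))=0 .
\end{equation}
A solution is \emph{regular} if the linearization $D_u+A$ in the variables $(u,v)$ is surjective.

A \emph{fiberwise $C^1$ manifold} over $B$ is a space with charts $B'\times\R^m$ over open sets $B'\subset B$, whose transition maps are differentiable along the fibers, with derivatives continuous in all variables.

\begin{tm}[Gluing]\label{gluing}
The regular solutions form an open subset $\cT$ of the space of solutions of \eqref{CR}. It is a fiberwise $C^1$ manifold over $B$, naturally with respect to pullbacks and isomorphisms of the data. The map $v$ and the evaluation maps away from the nodes are fiberwise $C^1$. The vertical tangent bundle is $\cK=\ker(D_u+A)$, and $\cK-V$ represents $\Ind D_u$.
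\end{tm}

This is the standard gluing theorem. See \cite[Appendix B]{P1} and \cite{AMS1,AMS2,Sw} for closed curves, and \cite[Section 6.4]{L} and \cite[Section 2]{HH} for bordered curves. Only interior nodes are smoothed here, and no differentiability in the gluing parameters is asserted.

\subsection{Perturbations and the Euler number}\label{euler}

A \emph{multisection} of a vector bundle over an orbispace is given in local charts by finitely many continuous sections $s^1,\dots,s^m$, its branches, such that the measures $\frac1m\sum_a\delta_{s^a(x)}$ are independent of the chart and invariant under isotropy.

\begin{df}
An \emph{obstruction space} over an open set $U\subset\cW_P$ consists of a representable versal orbifold $\cS$, a continuous map $U\to\cS$ lifting the family of domains, and a complex vector bundle $E\to\cS$ with a linear family of inhomogeneous terms.

A \emph{perturbation} $\nu$, on an open subset of $\cW_P$, consists of finitely many obstruction spaces $(U_j,\cS_j,E_j,A_j)$ and a multisection $(\nu_j)$ of $\bigoplus E_j$, where $\nu_j$ has closed support contained in $U_j$. We write $Z(\nu)$ for the set of points at which some branch satisfies $\dbar_Ju+\sum_jA_j(\nu_j)=0$.
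\end{df}

Along $\pa\cW$ the orbifolds $\cS_j$ have corners, but we use them only over $\cW^\circ$. Two perturbations are added by adding their branches in all possible ways.

The obstruction bundles of \cite{L} are of this kind. There $\cS_j$ is a finite quotient of the deformation space of a stabilized domain, multiplied by $S^1$ for the equivariant charts along the boundary, and $A_j$ is given by parallel transport. The maps $U_j\to\cS_j$ are smooth along smooth families of maps with smooth domain. As in \cite{FO}, a Kuranishi neighborhood is the transversally cut out space
\begin{equation}\label{local}
\Bigl\{(x,v)\ \Bigm|\ v\in\bigoplus_{j\in I}E_j,\quad \dbar_Ju+\sum_{j\in I}A_j(v_j)=0\Bigr\},
\end{equation}
where $I$ indexes the obstruction spaces in use near the given point. Up to sign, the perturbed Kuranishi map is $v-\nu$.

Let $T=S^1$, $n=0$ and $\vd=0$. In \cite[Sections 7.1--7.3]{L} one takes a small generic perturbation which is equivariant along the boundary and counts its zeros. The count does not depend on the choice. We may therefore perturb first equivariantly near the boundary and then in the interior. This gives $\nu=\nu'+\nu''$, defined on an invariant neighborhood of $\cM$, with the following properties.
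\begin{enumerate}
\item[(a)] $\nu'$ and its obstruction spaces are $S^1$-equivariant, and $\pa Z(\nu')=\emptyset$.
\item[(b)] $\nu''$ vanishes on $\pa\cW$.
\item[(c)] The union of the sets $Z(t'\nu'+t''\nu'')$, for $t',t''\in[0,1]$, is compact and is covered by the Kuranishi neighborhoods.
\item[(d)] The zeros of the branches of $v-\nu$ in \eqref{local} are transverse and have smooth domains.
\end{enumerate}
Then $\chi_{(g,h)}(X,L,\varrho\mid\beta,\vec\gamma,\mu)=\#Z(\nu)$, where a zero $x$ of one of $m$ branches counts $\pm1/(m|\Aut x|)$. In \cite{L} the action on $L$ is free. The construction needs only that stabilizers on $\pa\cW$ are finite, so it applies to every admissible action. We prove Theorem~\ref{main} for every $\nu$ satisfying (a)--(d).

\section{Construction of Global Charts}

\subsection{Global charts}

\begin{df}\label{chart}
A \emph{chart} for a perturbation $\nu$ over an open set $\cU\subset\cW_P^\circ$ consists of
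\begin{enumerate}
\item a representable versal orbifold $\cB$, with a complex structure on the bundle $Q=T_{\cB/\fM_P}$;
\item a continuous map $c:\cU\to\cB$ over $\fM_P$;
\item a complex vector bundle $V\to\cB$ with a linear family $A$ of inhomogeneous terms;
\item continuous linear maps $\iota_j:E_j\to c^*V$ over $\cU\cap\supp\nu_j$ with $A\circ\iota_j=A_j$.
\end{enumerate}
Put $\hat\nu=\sum\iota_j\nu_j$. We require that every solution of \eqref{CR} of the form $(c(x),u,v)$, with $x=(\Si,u)\in\cU$ and $v$ a value of $\hat\nu(x)$, is regular.
\end{df}

The following is the main result of this section.

\begin{tm}\label{exist}
\begin{enumerate}
\item Every compact subset $C$ of $Z(\nu)^\circ$ has a neighborhood with a chart for $\nu$.
\item Let $P$ be a point, $\nu=0$, and let $T$ act admissibly. Then $C=F$ has an invariant neighborhood with a $T$-equivariant chart.
\end{enumerate}
\end{tm}

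We prove the two cases together.

\subsection{Frame bundles}

\begin{lm}\label{frame}
Some neighborhood of $C$ has the form $[Y/G]$, with $G$ a unitary group and $Y$ a metrizable $G$-space. In case (2), the action of $T$ comes from an action of $G\times T$ on $Y$ and on its family of domains.
\end{lm}

\paragraph{Proof.}
By \cite[Theorem 1.1]{P2}, a compact separated orbispace has a complex vector bundle of positive rank whose fibers are multiples of the regular representations of the isotropy groups. Let $W$ be such a bundle on $C$.

In case (2) we make $W$ equivariant. Choose $m$ divisible by $|\Aut x|$ for all $x\in F$. Let $\tilde T\to T$ be the $m$-th power covering, with kernel $\Gamma$. It lifts uniquely to $H_x$, and this gives a homomorphism $\phi_x:\tilde T\to\Aut\Si$. By uniqueness, $\phi_x$ commutes with isomorphisms of stable maps. By the local description $[\hat U/H_x]$, it is continuous in $x\in F$. Thus $\Gamma$ acts on $W$ by bundle automorphisms, and $W=\bigoplus W_\xi$ over the characters $\xi$ of $\Gamma$. Extend each $\xi$ to $\tilde T$.

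A morphism $x\to x'$ of $[F/T]$ is a pair $(\psi,t)$ with $u'\circ\psi=t\circ u$. If $\tilde t$ lifts $t$, then $\psi\circ\phi_x(\tilde t)^{-1}$ is a morphism of $F$. Let $(\psi,t)$ act on $W_\xi$ by
\[
\xi(\tilde t)\,\bigl(\psi\circ\phi_x(\tilde t)^{-1}\bigr)_* .
\]
This is independent of the lift and respects composition. So $W$ descends to $[F/T]$.

In both cases we have a bundle on a compact substack of a stack which, near that substack, is locally a quotient of a metrizable space by a compact group. Such a bundle extends to a neighborhood. Locally it is the product bundle of a representation, so it extends locally. An isomorphism between two extensions over a compact set extends to a homomorphism by Tietze's theorem, averaging and a partition of unity, and it remains invertible nearby. Hence finitely many local extensions can be glued, one at a time.

The groups $\Aut x$ still act faithfully near $C$. Let $Y$ be the unitary frame bundle for an invariant Hermitian metric. $\Box$

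\subsection{Deformation of the domain}

Put $K=G$ in case (1) and $K=G\times T$ in case (2). A \emph{base} over an invariant open set $Y'\subset Y$ is a $K$-manifold $B$ with an equivariant versal family, together with a continuous equivariant map $c:Y'\to B$ over $\fM_P$. We require that the stabilizers of $G$ in $B$ are finite and act faithfully on the curves.

\begin{lm}\label{localbase}
Every orbit in $Y$ has a neighborhood with a base. In case (1), if the orbit lies over $U_j$, the base may be chosen with a $G$-invariant smooth map to $\cS_j$ over $\fM_P$ through which $U_j\to\cS_j$ factors.
\end{lm}

\paragraph{Proof.}
Let $K\times_HY_0$ be a slice neighborhood of $y$, where $H=K_y$. Let $S$ be an $H$-equivariant versal deformation of the image of $y$ in $\fM_P$. The fibers of $Y_0\times_{\fM_P}S\to Y_0$ are manifolds, and the fiber over $y$ has a distinguished $H$-fixed point, with tangent space $Q_0$. Choose fiberwise coordinates near that point, with values in $Q_0$, which vanish there and have derivative the identity. Average them over $H$. By the implicit function theorem with parameters, their zero set is an equivariant section near $y$. This gives an equivariant lift $Y_0\to S$, and we take $B=K\times_HS$. The group $H\cap G=\Aut x$ is finite and acts faithfully on $\Si$. So the condition on stabilizers holds when $S$ is small.

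For the last statement take for $S$ a uniformizing chart of $\cS_j$, with the given lift. $\Box$

\begin{lm}\label{patch}
Let $(B_a,c_a)$ be finitely many bases over open sets $Y_a$, and let $C_a\subset Y_a$ be compact and invariant. There is a base $(B,c)$ over a neighborhood of $\bigcup C_a$ with the following property. It is covered by invariant open sets $O_a\supset c(C_a)$, with smooth equivariant maps $r_a:O_a\to B_a$ over $\fM_P$, such that $c^{-1}(O_a)\subset Y_a$ and $r_a\circ c=c_a$ there.
\end{lm}

\paragraph{Proof.}
By induction it suffices to treat two bases. The fiber product $B_{12}=B_1\times_{\fM_P}B_2$ is a $K$-manifold. Its projections $p_1,p_2$ are submersions, and $c_1,c_2$ define $c_{12}:Y_1\cap Y_2\to B_{12}$.

Let $\beta_a:Y\to[0,1]$ be invariant, supported in $Y_a$, and equal to $1$ near $C_a$. Shrink $Y$ so that $\max(\beta_1,\beta_2)=1$, and put $\tau=3(\beta_2-\beta_1)$. Then
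\[
C_1\subset\{\tau\le0\}\subset\{\tau\le2\}\subset Y_1,\qquad
C_2\subset\{\tau\ge0\}\subset\{\tau\ge-2\}\subset Y_2 .
\]
Only relatively compact invariant open parts of $B_1,B_2,B_{12}$ will be used. Embed them equivariantly in orthogonal representations $W_1,W_2,W_3$. Using $p_1$ and $p_2$, regard $B_{12}$ as a submanifold of $W_1\oplus W_2\oplus W_3$. Let $\pi_1,\pi_2,\pi_{12}$ be the nearest point projections onto $B_1,B_2,B_{12}$. Cutting off by functions of $\tau$, choose a continuous equivariant map
\[
c=(w_1,w_2,w_3,\tau):Y\to W_1\oplus W_2\oplus W_3\oplus\R
\]
such that $w_1=c_1$ where $\tau\le1$, $w_2=c_2$ where $\tau\ge-1$, and $(w_1,w_2,w_3)=c_{12}$ where $|\tau|\le1$.

Let $B$ be a small invariant neighborhood of $c(C_1\cup C_2)$ in this representation, and replace $Y$ by $c^{-1}(B)$. Put $O_1=B\cap\{\tau<\frac12\}$ and $O_2=B\cap\{\tau>-\frac12\}$. Let $\kappa(\tau)$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. On $O_a$ define
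\[
r_a(w,\tau)=\pi_a\bigl((1-\kappa(\tau))w_a+\kappa(\tau)\,p_a\pi_{12}(w)\bigr).
\]
This is defined if $B$ is small, and $r_a\circ c=c_a$.

Consider a point of $c(C_1\cup C_2)$ in the closure of $O_a$. If $|\tau|\le1$, the point lies on $B_{12}\times\{\tau\}$, where $r_a$ restricts to the submersion $p_a$. Otherwise $r_a=\pi_a(w_a)$ near the point. So $r_a$ is a submersion if $B$ is small.

On $O_1\cap O_2$ we have $r_a=p_a\circ\pi_{12}$. Hence $\pi_{12}$ gives an equivariant isomorphism between the families pulled back by $r_1$ and $r_2$. They glue to a versal family over $B$. Since $\pi_{12}\circ c=c_{12}$ on the overlap, $c$ is a map over $\fM_P$. Finally, stabilizers in $O_a$ are contained in stabilizers in $B_a$. $\Box$

\subsection{The obstruction bundle}

\paragraph{\bf Proof of Theorem~\ref{exist}.}
Let $\tilde C\subset Y$ be the preimage of $C$. Cover it by finitely many compact invariant sets with bases as in Lemma~\ref{localbase}. For each $j$, include sets $C_a$, $a\in I_j$, which cover the part of $\tilde C$ over $\supp\nu_j$ and whose bases map to $\cS_j$. Apply Lemma~\ref{patch}.

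For $a\in I_j$, the bundle $r_a^*E_j$ is an equivariant direct summand of $O_a\times V_a$ for some representation $V_a$ of $G$, because a representation of a finite subgroup is contained in one of $G$. Let $i_a$ and $q_a$ be the inclusion and projection. Choose smooth invariant functions $\rho_a$, compactly supported in $O_a$, with $\sum_{a\in I_j}\rho_a^2=1$ near the image of the part of $\tilde C$ over $\supp\nu_j$. Put
\[
A|_{V_a}=\rho_a\cdot(r_a^*A_j)\circ q_a,\qquad \iota_j=\sum_{a\in I_j}\rho_a\,i_a .
\]
Then $A\circ\iota_j=A_j$ over $\supp\nu_j$ near $C$.

The solutions $(c(x),u,v)$ with $x\in C$ and $v$ a value of $\hat\nu(x)$ form a compact set. At each of them, finitely many inhomogeneous terms over $B$ span the cokernel of the linearization, since smooth forms supported away from the nodes are dense in $L^p$. By the Peter-Weyl theorem we may take these terms in a finite dimensional $K$-invariant complex vector space of inhomogeneous terms. Regularity is open, so finitely many such spaces suffice near $C$. Let $V$ be their sum with the $V_a$.

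Put $\cB=[B/G]$. Finally replace $\cB$ by the total space of $Q$, and compose $c$ with the zero section. This replaces $Q$ by $Q\oplus Q$, which is complex. In case (2) every step is $T$-equivariant. $\Box$

\section{Virtual Fundamental Class}

\subsection{Construction of the virtual fundamental class}

Fix a chart. The projection $\cU\times_{\fM_P}\cB\to\cU$ has the section $c$, along which its vertical tangent bundle is $c^*Q$. Choose a map
\[
\sigma:O\to c^*Q
\]
over $\cU$, defined on a neighborhood $O$ of the section, which is fiberwise smooth, vanishes on the section, and has vertical derivative the identity there. These conditions are convex. So $\sigma$ exists by a partition of unity, and it can be taken equivariant when the chart is. After shrinking $O$, it is a homeomorphism onto a neighborhood of the zero section.

Let $\cT$ be the space of regular solutions $(b,u,v)$ of \eqref{CR} with $(b,u)\in O$. It is a topological orbifold by Theorem~\ref{gluing}. On $\cT$ put
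\[
E=V\oplus c^*Q,\qquad s=(v-\hat\nu,\ \sigma).
\]
To form $v-\hat\nu$ we identify $V_b$ with $V_{c(x)}$ over $O$ by any isomorphism which is the identity on the section. By \eqref{Q}, $\dim\cT-\operatorname{rank}E=\vd+\dim P$. The orientations of $T^{\vir}$, $P$ and the complex bundle $E$ orient $\cT$. Let $\hat Z$ be the union of the zero sets of the branches of $s$. It is a closed subset of the graph of $\hat\nu$, and the projection $\pi:\hat Z\to Z(\nu)\cap\cU$ is proper and surjective. When $\nu=0$ it is an isomorphism. In particular $Z(\nu)^\circ$ is locally compact.

The multisection $s$ has a localized Euler class $e(s)\in H^r(\cT,\cT\setminus\hat Z)$, where $r=\operatorname{rank}E$. To define it, let $p:E\to\cT$ be the projection and let $\Gamma_s\subset E$ be the graph of $s$. By Verdier duality,
\[
Rp_*R\mathcal Hom(\Q_{\Gamma_s},\Q_E[r])=R\mathcal Hom(p_*\Q_{\Gamma_s},\Q_\cT).
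\]
Averaging over the branches is a sheaf map $p_*\Q_{\Gamma_s}\to\Q_\cT$, so it gives a class in $H^r(E,E\setminus\Gamma_s)$. Let $e(s)$ be its pullback by the zero section. Locally $e(s)$ is the average of the pullbacks of the Thom class by the branches. It is natural under pullback and multiplicative under direct sum with a section. Define
\begin{equation}\label{vfc}
[Z(\nu)\cap\cU]^{\vir}=\pi_*\bigl(e(s)\cap[\cT]\bigr)\in H^{BM}_{\vd+\dim P}(Z(\nu)\cap\cU).
\end{equation}

\begin{pro}\label{independent}
Any two charts give the same class on the intersection of their domains.
\end{pro}

\paragraph{Proof.}
The class commutes with restriction to open subsets, so we may assume that the domains are equal. It is unchanged by the following three operations.

(i) Changing $\sigma$, the $\iota_j$, or the identification of $V_b$ with $V_{c(x)}$. Use the linear homotopy, after shrinking $O$. It does not change $A(\hat\nu)$. So regularity is preserved, and the zero set in $\cT\times[0,1]$ maps properly to the same space $Z(\nu)\cap\cU$.

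(ii) Replacing $(V,A)$ by $(V\oplus V',A+A')$. By regularity, $v'$ is fiberwise transverse to zero along the old $\cT$, which is its zero set near $\hat Z$. So $e(v')$ caps the new fundamental class to the old one.

(iii) Replacing $\cB_1$ by $\cB_1\times_{\fM_P}\cB_2$, where $\cB_2$ belongs to another chart, and pulling back $V$. Take $\sigma=(\sigma_1,\sigma_2)$. The new space of solutions is $\cT_1\times_\cU O_2$. The map $\sigma_2$ identifies it, preserving orientations, with a neighborhood of the zero section of $c_2^*Q_2\to\cT_1$. The new component of $s$ is the tautological section, so the Thom isomorphism applies.

These operations relate both charts to $(\cB_1\times_{\fM_P}\cB_2,V_1\oplus V_2)$. $\Box$

\medskip

Every class in $H_c^*(Z(\nu)^\circ)$ comes from a relatively compact open subset. So Theorem~\ref{exist}(1) and Proposition~\ref{independent} define
\[
[Z(\nu)^\circ]^{\vir}\in H^{BM}_{\vd+\dim P}(Z(\nu)^\circ).
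\]

\subsection{Properties}

\begin{pro}\label{properties}
\begin{enumerate}
\item Let $P'\subset P$ be an oriented submanifold which is a closed subset. The virtual class over $P'$ is the cap product of the virtual class over $P$ with the Thom class of $P'$.
\item Let $P=P_0\times\R$, and let $\nu_t$ be the restriction of $\nu$ to $P_0\times\{t\}$. If $\alpha$ is a class on $Z(\nu)^\circ$ with support proper over $\R$, then $\langle\alpha,[Z(\nu_t)^\circ]^{\vir}\rangle$ is independent of $t$.
\item For $\nu$ as in Section~\ref{euler}, $\deg[Z(\nu)]^{\vir}=\#Z(\nu)$.
\end{enumerate}
\end{pro}

\paragraph{Proof.}
(1) A chart over $P$ restricts to a chart over $P'$. Both $\cT\to\cB$ and $\cB\to P$ are locally projections of products. So the Thom class of $P'$ caps $[\cT]$ to $[\cT|_{P'}]$.

(2) The Thom classes of all points of $\R$ have the same image in $H^1_c(\R)$. Apply (1).

(3) We may use a separate chart at each zero. Let the zero lie in the Kuranishi neighborhood \eqref{local}. Take for $\cB$ the fiber product of the $\cS_j$, $j\in I$, and put $V=\bigoplus_{j\in I}E_j$. The doubling which makes $Q$ complex does not affect local degrees, and we omit it. The domain is smooth, so $\cT$ is smooth near the zero and $\sigma$ may be taken smooth on it.

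The equation $\sigma=0$ says that $b=c(x)$. Hence $\sigma^{-1}(0)\subset\cT$ is exactly \eqref{local}. To vary $(b,u)$ is to vary $x$ and $\sigma$ independently. The linearization of \eqref{CR} is already surjective in the variables $(x,v)$, because \eqref{local} is cut out transversally. So $\sigma|_\cT$ is transverse to zero. By \eqref{Q}, it induces on \eqref{local} the orientation given by $T^{\vir}$ and $V$. The local degree of a branch of $s$ is therefore the sign of the corresponding zero of $v-\nu$. The factors $1/m$ and $1/|\Aut x|$ come from $e(s)$ and from the orbifold fundamental class. $\Box$

\section{Localization}

\subsection{The equivariant integral}

Let $T$ have rank $l$. Put $ET_k=(S^{2k+1})^l$, $BT_k=ET_k/T$, and $Z_k=Z\times_TET_k$ for a $T$-space $Z$. If $Z$ is locally compact, then $H^j_{T,c}(Z)=H_c^j(Z_k)$ for large $k$. We use the following form of the classical localization theorem (compare \cite{AB}).

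\begin{lm}\label{torsion}
Let $Z$ be a locally compact Hausdorff $T$-space without fixed points. For each $z\in Z$ choose a nonzero $\ell_z\in H^2(BT)$ vanishing on the Lie algebra of the stabilizer. Then every element of $H^*_{T,c}(Z)$ is annihilated by a product of the $\ell_z$.
\end{lm}

\paragraph{Proof.}
The class $\ell_z$ vanishes on the orbit of $z$, hence on an invariant neighborhood of it. Finitely many such neighborhoods cover the support of the given element, and the product of the corresponding $\ell_z$ vanishes on their union. $\Box$

\medskip

The space $\cM_k$ is the moduli space of the family $X_k\to BT_k$. So $\cM_k^\circ$ has a virtual class, and these classes are compatible as $k$ varies by Proposition~\ref{properties}(1). For $\alpha\in H_{T,c}^*(\cM^\circ)$ there is thus a unique $\int_\cM\alpha\in R$ with
\[
\langle q\alpha,[\cM_k^\circ]^{\vir}\rangle=\Bigl\langle q\int_\cM\alpha,\,[BT_k]\Bigr\rangle
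\qquad\text{for all $k$ and all $q\in R$.}
\]
The compact space $\pa\cM$ has no fixed point. By Lemma~\ref{torsion} and the exact sequence of the pair, $H^*_{T,c}(\cM^\circ)\to H^*_T(\cM)$ becomes an isomorphism over $\operatorname{Frac}R$.

\begin{df}
For $\alpha\in H_T^*(\cM)$, choose a nonzero $p\in R$ such that $p\alpha$ lifts to $\tilde\alpha\in H^*_{T,c}(\cM^\circ)$. Put $\int_\cM\alpha=p^{-1}\int_\cM\tilde\alpha$.
\end{df}

\paragraph{\bf Proof of Theorem~\ref{torus}(2) and (3).}
If $T'$ is admissible, it fixes no point of $\pa\cM$. So the $\ell_z$, and hence $p$, can be chosen nonzero on $\ft'$. Represent $BT'_k\to BT$ by an embedding in $BT_{k'}$ for large $k'$. The family of targets restricts to that of $T'$. By Proposition~\ref{properties}(1), the integral of $\tilde\alpha$ commutes with restriction to $T'$. This proves (2).

For (3), reparametrize a compact part of the family so that it is constant outside $[0,1]$. Let $\alpha$ be a class on the total moduli space. The boundary over $[0,1]$ is compact and has no fixed point. So one $p$ and one lift $\tilde\alpha$ serve for the whole family, and Proposition~\ref{properties}(2) applies. $\Box$

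\subsection{The fixed locus}

Take an equivariant chart around $F$, with associated data $(\cT,E,s)$. At a fixed point, a finite cover of $T$ acts on the local uniformizing charts and on the fibers of equivariant bundles. Superscripts $f$ and $m$ denote fixed and moving parts.

Choose an element of $\ft$ on which no nonzero rational weight vanishes. It gives every moving real representation a complex structure. We orient moving parts in this way, and fixed parts so that the sums have their given orientations.

Let $\cB^f$ and $\cT^f$ be the fixed loci. On $\cT^f$ put $\cN=\cK^m\oplus(T\cB)^m$. By Theorem~\ref{gluing} and \eqref{Q}, on $F$ we have
\begin{equation}\label{normal}
\cN-E^m=(\Ind D_u)^m+(\Def\Si)^m-(\aut\,\Si)^m=\cN^{\vir}.
\end{equation}

\begin{lm}\label{gysin}
After shrinking $\cT$ around $F$, the inclusion $i:\cT^f\to\cT$ is that of a locally flat oriented suborbifold. Its Gysin map $i_!:H^*_{T,c}(\cT^f)\to H^*_{T,c}(\cT)$ preserves integrals and satisfies $i^*i_!\alpha=e_T(\cN)\alpha$.
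\end{lm}

\paragraph{Proof.}
Factor $i$ through $\cT'=\cT|_{\cB^f}$. The action on $\cB$ is smooth and $\cT\to\cB$ is locally a product. So $\cT'\subset\cT$ is locally flat, and its Thom class is pulled back from that of $\cB^f$. This class restricts to $e_T((T\cB)^m)$.

In a uniformizing chart of $\cT'$ around a fixed point, a cover of $T$ acts by fiberwise $C^1$ maps over the identity of the base. Average a system of fiberwise coordinates as in Lemma~\ref{localbase}. We get coordinates $(b,y,\eta)$ in which the action is trivial on $y$ and linear without invariants on $\eta$. Thus $\cT^f=\{\eta=0\}$ is a fiberwise $C^1$ suborbifold with vertical normal bundle $\cK^m$.

Extend $\cK^m$ equivariantly to a neighborhood of $F$ in $\cT'$, as in Lemma~\ref{frame}. Read $\eta$ as a local section of this extension, using a trivialization which agrees with $d\eta$ on $\cT^f$. Coordinate changes are fiberwise $C^1$, so two such sections differ by $o(|\eta|)$, locally uniformly in $(b,y)$. A partition of unity and averaging therefore give an equivariant section which has the form $\eta+o(|\eta|)$ in every chart. Near $\cT^f$ it vanishes only on $\cT^f$, and it has degree one on normal slices. So it pulls back the Thom class of the bundle to the Thom class of $\cT^f\subset\cT'$. The latter therefore restricts to $e_T(\cK^m)$. Compose the two Gysin maps. $\Box$

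\medskip

On $\cT^f$ the section $s$ is a section $s^f$ of $E^f$, and its zero set is $F$. Define
\[
[F]^{\vir}=e(s^f)\cap[\cT^f].
\]
Its degree is the rank of $(T^{\vir})^f$, which is locally constant on $F$. For equivariant charts, the three operations in the proof of Proposition~\ref{independent} are equivariant, and they induce the same operations on fixed parts. So $[F]^{\vir}$ is independent of the chart. Reversing the orientation of $\cN^{\vir}$ on a component also changes the sign of $[F]^{\vir}$ there, so the localization formula does not depend on that orientation.

\medskip

\paragraph{\bf Proof of Theorem~\ref{torus}(1).}
Let $M=s^{-1}(0)$, an invariant open neighborhood of $F$ in $\cM$. Its complement is compact and has no fixed point. So $p\alpha$ lifts to some $\tilde\alpha\in H^*_{T,c}(M)$, with $p\neq0$. Let $\theta\in H_T^*(\cT,\cT\setminus M)$ be the pullback by $s$ of the equivariant Thom class of $E$. Then $\tilde\alpha\theta\in H^*_{T,c}(\cT)$. The Borel construction of our chart is a chart over $BT_k$. By Proposition~\ref{independent},
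\[
p\int_\cM\alpha=\int_\cT\tilde\alpha\theta .
\]

Over $\operatorname{Frac}R$, the class $e_T(\cN)$ is invertible, being locally a product of nonzero weights plus a nilpotent class. The map $i^*$ is an isomorphism by Lemma~\ref{torsion}. By Lemma~\ref{gysin},
\[
\tilde\alpha\theta=i_!\bigl(i^*(\tilde\alpha\theta)/e_T(\cN)\bigr).
\]
The moving component of $s$ vanishes on $\cT^f$, so $i^*\theta=e(s^f)e_T(E^m)$. Hence
\[
\int_\cT\tilde\alpha\theta=\int_{[F]^{\vir}}p\,\alpha|_F\,\frac{e_T(E^m)}{e_T(\cN)},
\]
and \eqref{normal} finishes the proof. $\Box$

\medskip

Call an open and closed part $F_0$ of $F$ \emph{unobstructed} if $D_u^f$ is surjective at each of its points, and $F_0$ is a smooth orbifold, carrying a smooth family, for which
\begin{equation}\label{TF}
0\to(\aut\,\Si)^f\to\ker D_u^f\to TF_0\to(\Def\Si)^f\to0
\end{equation}
is exact.

\begin{lm}\label{unobstructed}
If $F_0$ is unobstructed, then $[F_0]^{\vir}$ is its orbifold fundamental class, oriented by $TF_0=(T^{\vir})^f$.
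\end{lm}

\paragraph{Proof.}
Since $D_u^f$ is surjective, the section $v$ of $V^f$ on $\cT^f$ is fiberwise transverse to zero near $F_0$. Its zero set there is the fixed locus in $O|_{F_0}$. This is a smooth orbifold which submerges to $\cB^f$ with vertical tangent space $\ker D_u^f$. The map $\sigma$ identifies it with a neighborhood of the zero section in $(c^*Q)^f\to F_0$. So the lemma follows from the Thom isomorphism. The orientations agree by \eqref{TF} and the fixed part of \eqref{Q}. $\Box$

\subsection{Invariants for an $S^1$-equivariant pair}

\paragraph{\bf Proof of Theorem~\ref{main}.}
Write $R=\Q[\lambda]$, and let $\nu=\nu'+\nu''$ satisfy (a)--(d). By Theorem~\ref{torus}(1) it suffices to show that $\#Z(\nu)=\int_\cM1$.

The set $\cZ=\bigcup_{t\in[0,1]}Z(t\nu')$ is compact and invariant, and $\pa\cZ$ has no fixed point. By Lemma~\ref{torsion}, some power $\lambda^k$ lifts to a class $\Theta\in H^{2k}_{S^1,c}(\cZ^\circ)$. Work over $BT_k=\C\bP^k$, oriented so that $\lambda^k$ has integral $1$. The restriction of $\Theta$ to $\cM^\circ$ lifts $\lambda^k$, so
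\[
\int_\cM1=\langle\Theta,[\cM_k^\circ]^{\vir}\rangle .
\]

Since $\nu'$ is equivariant, each $t\nu'$ induces a perturbation over $BT_k$, with zero set $Z(t\nu')_k\subset\cZ_k$. Extend this homotopy by constants outside $[0,1]$. The pullback of $\Theta$ has support proper over $\R$. By Proposition~\ref{properties}(2),
\[
\langle\Theta,[\cM_k^\circ]^{\vir}\rangle=\langle\Theta,[Z(\nu')_k^\circ]^{\vir}\rangle .
\]
By (a), $Z(\nu')$ is a compact subset of $\cW^\circ$. So $\Theta$ restricts on it to $\lambda^k$, which is dual to a point of $BT_k$. By Proposition~\ref{properties}(1), the last number is $\deg[Z(\nu')]^{\vir}$.

By (a), (b) and (c), the sets $Z(\nu'+t\nu'')$, $t\in[0,1]$, lie in a compact subset of $\cW^\circ$. So Proposition~\ref{properties}(2) and (3) give
\[
\deg[Z(\nu')]^{\vir}=\deg[Z(\nu)]^{\vir}=\#Z(\nu).\qquad\Box
\]

\paragraph{\bf Proof of Corollary~\ref{invariance}.}
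The first two statements follow from $\chi_{(g,h)}=\int_\cM1$ and Theorem~\ref{torus}(2) and (3). Suppose that the stabilizers on $L$ have codimension at least two. The same is then true on $\pa\cM$, since the identity component of a stabilizer fixes the images of the boundary nodes. Given an irreducible $q\in R$, we can therefore choose every $\ell_z$ prime to $q$. So $q$ does not divide the denominator of $\int_\cM1$. This rational function is thus a polynomial of degree zero. $\Box$

\section{Multiple Covers of the Disc}

\subsection{Toric Calabi-Yau threefolds}

Let $X$ be a smooth toric Calabi-Yau threefold covered by toric charts $\C^3$. Let $T$ be the compact two-torus preserving the holomorphic volume form. Let $X^1$ be the union of the toric orbits of complex dimension at most one. Let $L$ be a $T$-invariant spin Lagrangian which meets $X^1$ in a single circular $T$-orbit. The branes of \cite{AV} and the Lagrangian \eqref{brane} are examples.

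\begin{pro}\label{toric}
Every component $F_0$ of $\cM^T$ is unobstructed, and is a quotient of a product of Deligne-Mumford spaces by a finite group. Hence, if $\cM$ is compact, $n=0$ and $\mu=0$, Liu's number for an admissible circle in $T$ is the restriction to that circle of
\[
\sum_{F_0}\int_{F_0}\frac1{e_T(\cN^{\vir})}.
\]
\end{pro}

\paragraph{Proof.}
The three weights at a fixed point $o\in X$ span $\ft^*$ and have sum zero. So they are pairwise independent, and the orbits outside $X^1$ have dimension two. A torus acting on a connected bordered surface has orbits of dimension at most one. Hence a fixed map has image in $X^1$.

Its nonconstant components are rotated by the action, so they are given by monomials $\zeta\mapsto\zeta^k$. They are spheres or discs, since a monomial cannot send both boundary circles of an annulus to the same circle. Their special points lie over fixed points of $X$, as do the contracted components. Only the contracted curves vary in $F_0$. This gives the stated form of $F_0$.

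Consider the normalization sequence for $u^*TX$. The terms from nodes and contracted components are moving, because $T_oX$ is. On a nonconstant component, the circle which fixes the image pointwise acts with nonzero weights on the normal directions. The tangent direction has $H^1=0$, and its invariant sections come from the invariant vector fields of the component. So $D_u^f$ is surjective and $\ker D_u^f=(\aut\,\Si)^f$.

The weight of smoothing a node on a nonconstant component is a positive combination of one or two weights of $T_oX$, so it is nonzero. Thus $(\Def\Si)^f=TF_0$, and \eqref{TF} is exact. Now apply Lemma~\ref{unobstructed} and Theorems~\ref{main} and~\ref{torus}. $\Box$

\subsection{The contribution of a disc}

Let $(X,L)$ be as in \eqref{brane}. Let $w_1,w_2,w_3$ be the weights of $T$ on the tangent space at the origin $o$, so that $w_1+w_2+w_3=0$. The weights below are those of \cite{KL}. We include the calculation because the signs must be derived from the spin structure.

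\begin{lm}\label{factor}
Let $u(\zeta)=(\zeta^k,0,0)$ on the unit disc, with $k>0$. As an oriented virtual representation, $\Ind D_u=\R\,\pa_\theta+I_k$, where $I_k$ is moving and
\[
\frac1{e_T(I_k)}=\frac{\Delta_k}{w_1},\qquad
\Delta_k=\frac1{(k-1)!}\prod_{j=1}^{k-1}\Bigl(j+k\frac{w_3}{w_1}\Bigr).
\]
\end{lm}

\paragraph{Proof.}
Let $\cE$ be the sheaf of holomorphic sections of $u^*TX$ with boundary values in $TL$. Let $\cE_+\supset\cE$ allow a pole of order at most $k$ at $0$ in the third component. Let $\cE_0\subset\cE_+$ require a zero of order at least $k$ in the first component. The sections
\[
(it\zeta^k,\ \bar c,\ c\,\zeta^{-k}),\qquad t\in\R,\ c\in\C,
\]
trivialize $\cE_0$ together with its boundary condition, and they restrict to the coordinate frame of $L$. So $\Ind\cE_0=\R\oplus\C$ with the standard orientation. The weights are $0$ and $w_1+w_3$.

The quotient $\cE_+/\cE_0$ has the complex basis $\zeta^{k-j}\pa_{z_1}$, with weights $jw_1/k$, for $1\le j\le k$. The quotient $\cE_+/\cE$ has the complex basis $\zeta^{-j}\pa_{z_3}$, with weights $w_3+jw_1/k$, for $1\le j\le k$. We have
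\[
\Ind\cE=\Ind\cE_0+\cE_+/\cE_0-\cE_+/\cE .
\]
This equality respects orientations. Indeed, after pinching near the boundary, the modifications at $0$ take place on the closed component, where the exact sequences are complex linear. The weight $w_1+w_3$ cancels, and
\[
\frac1{e_T(I_k)}=\frac{\prod_{j=1}^{k-1}(w_3+jw_1/k)}{\prod_{j=1}^k(jw_1/k)}=\frac{\Delta_k}{w_1}.\qquad\Box
\]

\subsection{The multiple cover formula}

\paragraph{\bf Proof of Theorem~\ref{disc}.}
The moduli space is compact and its maps have image in the zero section $\bP^1$ \cite[Section 7.4]{L}. They have degree zero over $\{|z_1|>1\}$, so their image lies in the unit disc. A fixed map therefore consists of discs $D_i$, mapped by $\zeta\mapsto\zeta^{n_i}$, and of components contracted to $o$.

Suppose first that $2g-2+h>0$. The discs are attached at their centers to the marked points $x_i$ of a stable curve $\Si_0$ of genus $g$. So
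\[
F=\bar M_{g,h}\times\prod_iB(\Z/n_i).
\]
The positive rotation of $D_i$ maps to $n_i\pa_\theta$. By Section~\ref{orientation} and Lemmas~\ref{unobstructed} and~\ref{factor}, $[F]^{\vir}$ is the complex fundamental class when $\cN^{\vir}$ is oriented by the normalization formula
\[
\cN^{\vir}=T_oX-\E^\vee\otimes T_oX+\sum_{i=1}^h\bigl(I_{n_i}-T_oX+T_{x_i}\Si_0\otimes T_0D_i\bigr).
\]
The last summand has Euler class $w_1/n_i-\psi_i$. Theorem~\ref{torus}(1) gives
\begin{align}
\int_\cM1&=\frac1{\prod n_i}\int_{\bar M_{g,h}}\frac{\Lambda(w_1)\Lambda(w_2)\Lambda(w_3)}{w_1w_2w_3}
\prod_{i=1}^h\frac{w_2w_3\,\Delta_{n_i}}{w_1/n_i-\psi_i}\notag\\
&=\Bigl(\frac{w_2w_3}{w_1^2}\Bigr)^{h-1}\prod_{i=1}^h\Delta_{n_i}
\int_{\bar M_{g,h}}\frac{\Lambda(w_1)\Lambda(w_2)\Lambda(w_3)\,w_1^{2h-3}}{\prod_i(w_1-n_i\psi_i)}.\label{answer}
\end{align}
For $g=0$ the last integral is $d^{h-3}$, by the multinomial formula for $\psi$-integrals on $\bar M_{0,h}$.

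If $(g,h)=(0,1)$, the fixed map is a single disc. The moving part of $\aut\,\Si$ is the complex line $T_0D_1$, of weight $w_1/d$. So
\[
\int_\cM1=\frac1d\cdot\frac{\Delta_d}{w_1}\cdot\frac{w_1}d=\frac{\Delta_d}{d^2}.
\]
If $(g,h)=(0,2)$, it consists of two discs joined at their centers. So
\[
\int_\cM1=\frac1{n_1n_2}\cdot\frac{\Delta_{n_1}\Delta_{n_2}}{w_1^2}\cdot\frac{w_1w_2w_3}{w_1/n_1+w_1/n_2}
=\frac{w_2w_3}{w_1^2}\cdot\frac{\Delta_{n_1}\Delta_{n_2}}d .
\]
Both agree with \eqref{answer} when the integral is read as $d^{h-3}$.

Every $\varrho_a$ is admissible. This includes $a=0$ and $a=1$, although the fixed points of these two circles in $X$ are not isolated. By Proposition~\ref{toric}, $C(g;h|d;n_1,\dots,n_h|a)$ is the value of \eqref{answer} at $(w_1,w_2,w_3)=(1,a-1,-a)$. There
\[
\frac{w_2w_3}{w_1^2}=a(1-a),\qquad \Delta_k=(-1)^{k-1}\binom{ka-1}{k-1}.
\]
Since $\sum(n_i-1)=d-h$, this is the stated formula for $(-1)^{d-h}C(g;h|d;n_1,\dots,n_h|a)$. Replacing $a$ by $1-a$ exchanges $w_2$ and $w_3$. This multiplies $\Delta_k$ by $(-1)^{k-1}$ and leaves the other factors of \eqref{answer} unchanged, which gives the remaining equality. $\Box$

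\end{document}
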